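# The size of sharbly cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomology of a congruence subgroup of $\mathrm{SL}_n(\mathbb Z)$ in degree $\binom n2-k$ is spanned by cycles made of $(n+k)$-tuples of vectors, called sharblies. We study the smallest bound $M(n,k)$ that can be imposed on the determinants in these tuples, a problem left open by Gunnells. The function $M$ is shown to be supermultiplicative, and is compared with the Hermite constant when $k=\binom n2$. It follows that $\log M(n,k)\sim\frac n2\log n$ for almost all $k$, and that $M(n,k)\ge 2^{\lfloor k/6\rfloor}$ for $n\ge 2k$.

## 0 Introduction

The purpose of this article is to find how large the determinants must be in the chains that compute the rational cohomology of congruence subgroups of $\mathrm{SL}_n(\mathbb Z)$.

This cohomology vanishes above the degree $\nu=\binom n2$. In degree $\nu$ it is spanned by modular symbols, which are $n$-tuples of vectors, and Ash and Rudolph proved that tuples of determinant $\pm1$ are enough [AR]. In degree $\nu-k$, one uses instead $(n+k)$-tuples, the sharblies of [LS, A]. The norm of a sharbly is the largest absolute value of its $n\times n$ minors, and sharblies of norm $1$ are called reduced. The generators found for $k=1$ by Bykovskiĭ [By, CP], and for $k=2$ by Brück, Miller, Patzt, Sroka and Wilson [BMPSW], are made of reduced sharblies.

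The algorithm of Gunnells for Hecke operators [G1] works by decreasing the norm of a cycle, so one needs to know how far it can be decreased. Reduction theory shows that, for each pair $(n,k)$, sharblies of bounded norm are enough. Gunnells notes in [G2, §A.5] that reduced sharblies do not always suffice, and that it is not known how large the bound must be. We call the best bound $M(n,k)$.

The first result is that $M(n,\nu)$ lies between $(\gamma_n/e)^{n/2}$ and $\gamma_n^{n/2}$, where $\gamma_n$ is the Hermite constant. The upper bound is a classical consequence of the theory of Voronoi. The lower bound says that no other choice of cycles can gain more than a factor $e^{n/2}$.

The second result is that $M$ is supermultiplicative. This leads to the main theorem, which gives
$$\log M(n,k)\sim \tfrac n2\log n$$
for all degrees $k$ outside a set of proportion tending to zero. It also gives the order of magnitude $n\log n$ down to $k=n^{1+\varepsilon}$. For smaller $k$ our lower and upper bounds do not match. We also leave out a range of $O(n^{3/2})$ degrees just below $\nu$, in some of which there is no cohomology at all.

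Two of the tools come from earlier work. A sharbly cycle of degree $\nu$ was built from the Voronoi fan by Ash, Gunnells and McConnell [AGM]. The product and the residue map come from the Hopf algebra structure on Steinberg homology of Ash, Miller and Patzt [AMP]; see also [BCGP]. What is added here is a family of cocycles that vanish on every sharbly of small norm.

The last section draws a consequence for partial resolutions of the Steinberg module and lists some remaining questions.

MSC 2020: 11F75, 11F67, 11H55

## 1 Notations and definitions

All chain complexes have rational coefficients.

Let $L$ be a free abelian group of rank $n\ge1$. A *line* of $L$ is a pair $\pm v$ of primitive vectors, and is denoted by either of them. For $k\ge0$, the space $S_k(L)$ is generated by symbols $[v_1,\dots,v_{n+k}]$ of lines. They are antisymmetric, and vanish when the $v_i$ do not span $L\otimes\mathbb Q$. A non-zero symbol is a *sharbly*. One sets $S_k(L)=0$ for $k<0$, and
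$$\partial[v_1,\dots,v_p]=\sum_i(-1)^{i-1}[v_1,\dots,\widehat{v_i},\dots,v_p].$$

We write $S$ for $S(\mathbb Z^n)$. This complex is a resolution of the Steinberg module $\mathrm{St}$ [LS, A]. By Borel–Serre duality [BS], its coinvariants under a subgroup $\Gamma$ of finite index in $\mathrm{SL}_n(\mathbb Z)$ satisfy
$$H_k(S_\Gamma)\simeq H^{\nu-k}(\Gamma;\mathbb Q).$$

The *norm* of a sharbly $\sigma=[v_1,\dots,v_p]$ is
$$\|\sigma\|=\max_{i_1<\dots<i_n}|\det(v_{i_1},\dots,v_{i_n})|.$$
The sharblies of norm at most $m$ span a subcomplex $S^{\le m}$, which is in each degree a direct summand of $S$ as a $\Gamma$-module. One defines $S^{<m}$ in the same way.

Let $M(\Gamma,k)$ be the least integer $m\ge0$ such that $H_k(S^{\le m}_\Gamma)\to H_k(S_\Gamma)$ is onto. It is zero exactly when this homology vanishes. Let $M(n,k)$ be the supremum of $M(\Gamma,k)$ over all congruence subgroups.

If $\Gamma'$ has finite index in $\Gamma$, then $H_k(S_{\Gamma'})\to H_k(S_\Gamma)$ is onto by the transfer. Hence
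$$M(\Gamma,k)\le M(\Gamma',k).\tag{1}$$

Let $\Gamma_n(N)$ be the principal congruence subgroup of level $N$. We always take $N\ge3$, so that it is torsion-free, and we write $M_N(n,k)=M(\Gamma_n(N),k)$.

Let $m>0$ be a real number. A *witness of size $m$* for $(\Gamma,k)$ is a $\Gamma$-invariant linear form $\varphi$ on $S_k$ with the following properties:

- $\varphi\circ\partial=0$,
- $\varphi$ vanishes on all sharblies of norm less than $m$,
- $\varphi$ is not zero on some cycle of $S_\Gamma$.

**Lemma 1.1.** *One has $M(\Gamma,k)\ge m$ if and only if there is a witness of size $m$.*

**Proof.** The inequality means that $H_k(S^{<m}_\Gamma)\to H_k(S_\Gamma)$ is not onto. By the long exact sequence, this holds if and only if the map $H_k(S_\Gamma)\to H_k((S/S^{<m})_\Gamma)$ is not zero. Over a field, a non-zero class in the image is detected by a cocycle of the quotient complex, and such a cocycle is exactly a witness. ∎

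For a positive definite quadratic form $q$ on $\mathbb R^n$, let $\mu(q)$ be its minimum on $\mathbb Z^n\setminus\{0\}$. The function $\gamma(q)=\mu(q)/\det(q)^{1/n}$ is continuous, and its maximum is the Hermite constant $\gamma_n$. The theorems of Minkowski and of Minkowski–Hlawka give
$$\frac n{2\pi e}\le\gamma_n\le n.\tag{2}$$
One also knows that $\gamma_4=\sqrt2$. For these facts, see [CS, Ch. 1].

## 2 The Voronoi fan

Let $E$ be the space of real symmetric matrices of size $n$. Its dimension is $d=n+\nu$. The group $\mathrm{SL}_n(\mathbb R)$ acts on it by $g\cdot Q=gQg^T$ and preserves its orientation, which we fix once and for all.

To a finite set $\sigma$ of lines, one associates the cone $c(\sigma)$ spanned by the matrices $vv^T$ for $v\in\sigma$. When $\sigma$ is the set of minimal vectors of a positive definite form, $c(\sigma)$ is called a *Voronoi cone*. We use the following standard facts, see [AMRT, Ch. II] and [Ma, Ch. 7].

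- The Voronoi cones and $\{0\}$ form a fan, with finitely many cones modulo $\mathrm{GL}_n(\mathbb Z)$. Its rays are spanned by the $vv^T$.
- The support of this fan is the convex cone spanned by all the $vv^T$, and contains all positive definite matrices. Every cone $c(\sigma)$ is covered by finitely many Voronoi cones.
- The maximal cones have dimension $d$. For $n\ge2$, each of their facets lies in exactly two of them.

For $N$ large enough, the lines of any one Voronoi cone have distinct images in $(\mathbb Z/N)^n/\pm1$. Choose a total order on this finite set. It orders the rays of each cone, in a way that is compatible with faces and invariant under $\Gamma_n(N)$.

Triangulate each cone by induction on the dimension, joining its first ray to the triangulated facets that do not contain this ray. This gives a $\Gamma_n(N)$-invariant triangulation of the fan without new rays. We see it as a simplicial complex $K$ whose vertices are the lines.

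**Proposition 2.1.** *For all $n$ and $k$, one has $M(n,k)\le\gamma_n^{n/2}$.*

**Proof.** For a non-zero direct summand $W$ of $\mathbb Z^n$, let $K(W)$ be the full subcomplex of $K$ on the lines of $W$. A positive combination of matrices $vv^T$ has its image in $W\otimes\mathbb R$ only if all the $v$ lie in $W$. Hence the support of $K(W)$ is the convex cone spanned by the $vv^T$ for $v\in W$.

Realize $K(W)$ in the hyperplane of matrices of trace $1$. A finite subcomplex lies in the convex hull of its vertices, and this hull lies in a larger finite subcomplex. So $K(W)$ is acyclic.

Let $T(W)\subset S(W)$ be the subcomplex spanned by the simplices of $K(W)$. We claim that this inclusion is a quasi-isomorphism. Consider the augmented chain complexes of $K(W)$ and of the full simplex on the lines of $W$. Both are acyclic. Filter them by the rank of the span. Up to the same shifts, the graded pieces are $\mathbb Q$ in rank $0$, and sums of complexes $T(W')$, respectively $S(W')$, over summands $W'\subset W$. By induction on the rank, the inclusion is a quasi-isomorphism for all $W'\ne W$. It is therefore one for $W$ too.

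Now $T(\mathbb Z^n)$ and $S$ are bounded below complexes of free $\mathbb Q[\Gamma_n(N)]$-modules. So their coinvariants are also quasi-isomorphic, and every class is represented by simplices of $K$.

The lines of such a simplex are minimal vectors of one form $q$. For any $n$ of them, the Hadamard inequality gives
$$\det(v_1,\dots,v_n)^2\det(q)\le\mu(q)^n.$$
Hence $M_N(n,k)\le\gamma_n^{n/2}$ for all large $N$. One concludes by (1). ∎

Orient each maximal simplex of $K$ so that its matrices $vv^T$ form a positive basis of $E$. It then defines a sharbly of degree $\nu$. The group $\Gamma_n(N)$ acts freely on these simplices, with finitely many orbits. Let $z_N\in S_\nu$ be the sum of a set of representatives.

**Lemma 2.2.** *The chain $z_N$ is a cycle modulo $\Gamma_n(N)$.*

**Proof.** This is clear for $n=1$. For $n\ge2$, the class of $\partial z_N$ is a sum over the orbits of pairs made of a maximal simplex and one of its facets. Each facet lies in exactly two maximal simplices, which induce opposite orientations on it. Exchanging them permutes the terms of the sum and changes their signs. So the sum vanishes. ∎

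## 3 The last degree

Call a positive definite matrix $Q$ *generic* if it lies on no rational hyperplane of $E$. Generic matrices are dense among positive definite ones, and form a set stable under $\mathrm{SL}_n(\mathbb Z)$.

Let $Q$ be generic and let $\sigma=[v_1,\dots,v_d]$. If $Q\in c(\sigma)$, the matrices $v_iv_i^T$ form a basis of $E$, and we let $\epsilon_Q(\sigma)=\pm1$ be its orientation. Otherwise we put $\epsilon_Q(\sigma)=0$. This function is antisymmetric, and it vanishes when the $v_i$ do not span $\mathbb Q^n$ because $Q$ is invertible. So $\epsilon_Q$ is a linear form on $S_\nu$, and $\epsilon_{g\cdot Q}(g\sigma)=\epsilon_Q(\sigma)$.

**Lemma 3.1.** *One has $\epsilon_Q\circ\partial=0$.*

**Proof.** Consider $d+1$ lines, with matrices $x_0,\dots,x_d$. If these do not span $E$, then $\epsilon_Q$ vanishes on every face.

Otherwise let $\Delta_i$ be the determinant of the list without $x_i$. The solutions of $\sum\lambda_ix_i=Q$ form an affine line, with direction $((-1)^i\Delta_i)_i$. The non-negative solutions form a compact interval $I$, possibly empty, because each $x_i$ has positive trace.

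As $Q$ is generic, a solution has at most one zero coordinate, and $\lambda_i=0$ implies $\Delta_i\ne0$. So if $I$ is not empty, it has two distinct ends, where two distinct coordinates $i$ and $j$ vanish. The faces without $x_i$ and without $x_j$ are the only ones whose cones contain $Q$.

One of the coordinates $\lambda_i$, $\lambda_j$ increases along $I$ and the other decreases. Hence $(-1)^i\Delta_i$ and $(-1)^j\Delta_j$ have opposite signs, and the two contributions cancel. ∎

The key point is that a sharbly of small norm cannot cover a matrix whose inverse defines a dense lattice packing.

**Lemma 3.2.** *Let $Q$ be positive definite and let $q(x)=x^TQ^{-1}x$. Assume that $Q=\sum_i\lambda_iv_iv_i^T$, with $\lambda_i\ge0$, for a sharbly $\sigma=[v_1,\dots,v_p]$. Then*
$$\sum_i\lambda_i\le\frac n{\mu(q)}\qquad\text{and}\qquad\|\sigma\|^2\ge\frac{n!}{n^n}\,\gamma(q)^n.$$

**Proof.** The first inequality follows from
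$$n=\operatorname{tr}(Q^{-1}Q)=\sum_i\lambda_i\,q(v_i)\ge\mu(q)\sum_i\lambda_i.$$
By the Cauchy–Binet formula,
$$\det Q=\sum_{i_1<\dots<i_n}\lambda_{i_1}\cdots\lambda_{i_n}\det(v_{i_1},\dots,v_{i_n})^2\le\frac{\|\sigma\|^2}{n!}\Big(\sum_i\lambda_i\Big)^n\le\frac{\|\sigma\|^2\,n^n}{n!\,\mu(q)^n}.$$
This is the second inequality, since $\gamma(q)^n=\mu(q)^n\det Q$. ∎

**Theorem 3.3.** *For every congruence subgroup $\Gamma$ of $\mathrm{SL}_n(\mathbb Z)$, one has*
$$\sqrt{\frac{n!}{n^n}}\;\gamma_n^{n/2}\le M(\Gamma,\nu)\le\gamma_n^{n/2}.$$
*In particular, $(n/47)^{n/2}\le M(\Gamma,\nu)\le n^{n/2}$.*

**Proof.** The upper bound is Prop. 2.1. For the lower bound, let $Q$ be generic, let $q(x)=x^TQ^{-1}x$, and define
$$\varphi_Q=\sum_{g\in\Gamma}\epsilon_{g\cdot Q}.$$
Replacing $Q$ by $g\cdot Q$ changes neither $\mu(q)$ nor $\gamma(q)$.

Fix a sharbly $\sigma$. By the first inequality of Lemma 3.2, the matrices $gQg^T$ that lie in $c(\sigma)$ form a bounded set. As $Q$ is positive definite, only finitely many integer matrices $g$ can occur. So $\varphi_Q$ is well defined. It is $\Gamma$-invariant, and it is a cocycle by Lemma 3.1.

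By the second inequality of Lemma 3.2, $\varphi_Q$ vanishes on the sharblies of norm less than $m=\sqrt{n!/n^n}\,\gamma(q)^{n/2}$.

Choose a large $N$ such that $\Gamma_n(N)\subset\Gamma$. By Lemma 2.2, $z_N$ is a cycle modulo $\Gamma$. A generic matrix $Q'$ lies in the cone of exactly one maximal simplex of $K$, so that
$$\sum_{g\in\Gamma_n(N)}\epsilon_{g\cdot Q'}(z_N)=1.$$
Summing over cosets gives $\varphi_Q(z_N)=[\Gamma:\Gamma_n(N)]\ne0$.

Hence $\varphi_Q$ is a witness of size $m$. By density, $\gamma(q)$ can be taken arbitrarily close to $\gamma_n$, and the lower bound follows from Lemma 1.1.

The last statement follows from (2), from $n!\ge(n/e)^n$ and from $2\pi e^2<47$. ∎

In small rank, this only shows that $M(\Gamma,\nu)\ge1$. The same cocycle gives the exact value in rank $4$.

**Proposition 3.4.** *For every congruence subgroup $\Gamma$ of $\mathrm{SL}_4(\mathbb Z)$, one has $M(\Gamma,6)=2$.*

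**Proof.** The upper bound is $\gamma_4^2=2$.

The form of type $D_4$ is perfect, and its Voronoi cone is a maximal cone with $12$ rays [Ma]. Take a generic $Q$ in this cone. It is enough to show that $\varphi_Q$ vanishes on every reduced sharbly $\sigma$ with $10$ entries.

We use a theorem of Heller [H]. It says that if $\binom{n+1}2$ distinct lines span $\mathbb Q^n$ and have all their $n\times n$ minors in $\{0,\pm1\}$, then they are the $e_i$ and the $e_i-e_j$ for some basis $(e_i)$ of $\mathbb Z^n$.

These lines are the minimal vectors of the form $\sum_{i\le j}x_ix_j$. So $c(\sigma)$ is a Voronoi cone with $10$ rays. A generic matrix lies in only one Voronoi cone, and for $g\cdot Q$ this cone has $12$ rays. Hence $\varphi_Q(\sigma)=0$. ∎

## 4 Residues and products

Let $W$ be a direct summand of $L$, different from $0$ and $L$. Write a symbol with its lines in $W$ first, and define
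$$\operatorname{Res}_W[w_1,\dots,w_p,u_1,\dots,u_r]=[w_1,\dots,w_p]\otimes[\bar u_1,\dots,\bar u_r].$$
Here $w_i\in W$, $u_j\notin W$, and $\bar u_j$ is the line of $L/W$ through the image of $u_j$. We give $S(W)\otimes S(L/W)$ the differential $\partial x\otimes y+(-1)^px\otimes\partial y$, where $p$ is the number of entries of $x$.

**Lemma 4.1.** *The map $\operatorname{Res}_W$ is a morphism of complexes from $S(L)$ to $S(W)\otimes S(L/W)$. If $\operatorname{Res}_W\sigma=\pm\sigma'\otimes\sigma''$ is not zero, then $\|\sigma\|\ge\|\sigma'\|\,\|\sigma''\|$.*

**Proof.** If the entries of a symbol do not span, then the entries of one of the two factors do not span. So the map is well defined. Removing an entry removes it from the corresponding factor, with the stated sign. So the map commutes with the differentials.

Choose entries of $\sigma'$ and of $\sigma''$ that realize their norms. The corresponding entries of $\sigma$ form a block triangular matrix, in a basis of $L$ that extends a basis of $W$. The image of each $u_j$ is a non-zero integer multiple of $\bar u_j$. So the determinant is a non-zero multiple of $\|\sigma'\|\,\|\sigma''\|$. ∎

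**Theorem 4.2.** *For every level $N\ge3$, one has*
$$M_N(n'+n'',k'+k'')\ge M_N(n',k')\,M_N(n'',k'').$$
*The same inequality holds for $M$.*

**Proof.** Let $m'$ and $m''$ be the two factors on the right. One can assume that they are not zero. Choose witnesses $\varphi'$ and $\varphi''$ of these sizes, and chains $z'$ and $z''$ representing cycles on which they do not vanish. Extend both witnesses by zero in the other degrees.

Put $n=n'+n''$ and $\Gamma=\Gamma_n(N)$, and write $\mathbb Z^n=L'\oplus L''$ with the standard factors. Let $P$ be the stabilizer of $L'$ in $\Gamma$.

An element of $P$ acts on $L'$ and on $\mathbb Z^n/L'\simeq L''$ by matrices congruent to the identity modulo $N$. Their determinants are $1$, because $N\ge3$. So $(\varphi'\otimes\varphi'')\circ\operatorname{Res}_{L'}$ is $P$-invariant, and one can define
$$\varphi(\sigma)=\sum_{g\in P\backslash\Gamma}(\varphi'\otimes\varphi'')\big(\operatorname{Res}_{L'}(g\sigma)\big).\tag{3}$$

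The term of index $g$ vanishes unless the summand $g^{-1}L'$ is spanned over $\mathbb Q$ by some entries of $\sigma$. This summand determines the coset of $g$, so the sum is finite. The form $\varphi$ is $\Gamma$-invariant. By Lemma 4.1, it is a cocycle of degree $k'+k''$, and it vanishes on the sharblies of norm less than $m'm''$.

It remains to find a cycle on which $\varphi$ is not zero. Concatenation of symbols defines a product $S(L')\otimes S(L'')\to S$, which satisfies the Leibniz rule. It is equivariant for the subgroup $\Gamma_{n'}(N)\times\Gamma_{n''}(N)$ of $\Gamma$. So $z'z''$ is a cycle modulo $\Gamma$.

Let us evaluate (3) on a product $\sigma'\sigma''$. For $g\in\Gamma$, the summand $g^{-1}L'$ is contained in $L'+N\mathbb Z^n$. Hence it contains no primitive vector of $L''$. If it is spanned by entries of $\sigma'\sigma''$, these entries all come from $\sigma'$, and $g^{-1}L'=L'$. Only the trivial coset contributes, and
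$$\varphi(z'z'')=\varphi'(z')\,\varphi''(z'')\ne0.$$
Thus $\varphi$ is a witness of size $m'm''$.

For the last statement, the suprema $M(n',k')$ and $M(n'',k'')$ are finite by Prop. 2.1. By (1), they are attained at a common level $N$. ∎

**Corollary 4.3.** *If $n=r_1+\dots+r_s$ with all $r_j\ge1$, and $k=\sum_j\binom{r_j}2$, then*
$$M_N(n,k)\ge\prod_j\beta(r_j),$$
*where $\beta(4)=2$ and $\beta(r)=\max\big(1,(r/47)^{r/2}\big)$ for $r\ne4$.*

**Proof.** Apply Theorem 4.2 repeatedly, then Theorem 3.3 and Prop. 3.4 to each factor. ∎

## 5 The other degrees

To reach a given degree $k$, one has to choose the ranks $r_j$.

**Lemma 5.1.** *Let $1\le k\le\binom m2$. There is a partition $m=r_1+r_2+\cdots$ such that*
$$0\le k-\sum_j\binom{r_j}2<m\qquad\text{and}\qquad\prod_jr_j^{r_j}\ge(k/m)^m.$$

**Proof.** For a partition $\pi$, let $e(\pi)=\sum_j\binom{r_j}2$. Let $\pi_s$ be the partition of $m$ into $s$ parts that differ by at most one. Its parts satisfy $r_j-1\le m/s$, so that $e(\pi_s)\le m^2/(2s)$.

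If $k=\binom m2$, take $\pi_1$. Otherwise, as $e(\pi_m)=0$, there is $s\ge2$ such that $e(\pi_s)\le k<e(\pi_{s-1})$. Then
$$k<\frac{m^2}{2(s-1)}\le\frac{m^2}s.$$

Add an empty part to $\pi_{s-1}$, and go from $\pi_s$ to $\pi_{s-1}$ by moving one unit at a time between the $s$ parts. Each move increases $e$ by less than $m$. The last partition on this path with $e\le k$ satisfies the first condition.

This partition has at most $s$ non-empty parts. By convexity of $x\log x$, one gets $\prod_jr_j^{r_j}\ge(m/s)^m\ge(k/m)^m$. ∎

**Theorem 5.2.** *Let $m=n-3-\lfloor\sqrt{6n}\rfloor$, and assume that $m\ge2$ and $1\le k\le\binom m2$. Then, for every $N\ge3$,*
$$\Big(\frac k{47\,n}\Big)^{m/2}\le M_N(n,k)\le M(n,k)\le n^{n/2}.$$

**Proof.** The upper bound follows from Prop. 2.1 and (2).

Take the partition of $m$ given by Lemma 5.1, and let $x=k-\sum_j\binom{r_j}2$. Then $0\le x<n$. By the theorem of Gauss on sums of three triangular numbers,
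$$x=\binom{t_1}2+\binom{t_2}2+\binom{t_3}2$$
with integers $t_i\ge1$. As $\sum_i(t_i-1)^2\le2x$, the Cauchy–Schwarz inequality gives $\sum_i(t_i-1)\le\sqrt{6n}$. Hence $t_1+t_2+t_3\le n-m$.

The $r_j$, the $t_i$ and enough parts equal to $1$ form a partition of $n$ to which Corollary 4.3 applies in degree $k$. It gives
$$M_N(n,k)\ge\prod_j\Big(\frac{r_j}{47}\Big)^{r_j/2}\ge\Big(\frac k{47\,m}\Big)^{m/2},$$
which implies the lower bound. ∎

**Corollary 5.3.** *Fix $\varepsilon>0$ and let $n$ tend to infinity. The following estimates hold uniformly for $k\le\binom m2=\nu-O(n^{3/2})$, and also for $k=\nu$.*

1. *If $k\ge\varepsilon n^2$, then $M(n,k)=n^{n/2}e^{O_\varepsilon(n)}$.*
2. *If $k\ge n^2/\log n$, then $\log M(n,k)\sim\frac n2\log n$.*
3. *If $k\ge n^{1+\varepsilon}$, then $\frac\varepsilon2\,n\log n-O(n)\le\log M(n,k)\le\frac12\,n\log n$.*

*The second estimate covers all degrees $0\le k\le\nu$, except for a proportion $O(1/\log n)$ of them.*

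**Proof.** One has $n-m=O(\sqrt n)$ and $k/n\le n$. So Theorem 5.2 gives
$$\frac n2\log\frac kn-O(n)\le\log M(n,k)\le\frac n2\log n.$$
The case $k=\nu$ is Theorem 3.3. ∎

**Remark 5.4.** Some restriction near $\nu$ is necessary. For $n\ge3$, the group $H^1(\Gamma;\mathbb Q)$ vanishes by property (T), so that $M(n,\nu-1)=0$.

When $k$ is small compared with $n$, blocks of rank $4$ give a better bound.

**Proposition 5.5.** *If $n\ge2k$, then $M_N(n,k)\ge2^{\lfloor k/6\rfloor}$. If $k\ge6$ and $n\ge2k-8$, then $M_N(n,k)\ge2$.*

**Proof.** Apply Corollary 4.3 with $j$ parts equal to $4$, with $k-6j$ parts equal to $2$, and with all other parts equal to $1$. This is possible when $6j\le k$ and $n\ge2k-8j$, and gives the bound $2^j$. Take $j=\lfloor k/6\rfloor$ for the first statement and $j=1$ for the second. ∎

## 6 Relation with partial resolutions of the Steinberg module

The results of [AR, By, BMPSW] give the first three terms of a resolution of $\mathrm{St}$, uniformly in $n$, from unimodular configurations of vectors. This cannot be continued as far as degree $6$.

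**Corollary 6.1.** *For every $n\ge4$, the complex of reduced sharblies*
$$S^{\le1}_6\to S^{\le1}_5\to\dots\to S^{\le1}_0\to\mathrm{St}\to0$$
*is not exact.*

**Proof.** If it were exact, the quotient $S/S^{\le1}$ would have no homology in degrees at most $6$. This quotient is a bounded below complex of free $\mathbb Q[\Gamma_n(3)]$-modules, so the same would hold for its coinvariants. One would get $M_3(n,6)\le1$, which contradicts Prop. 5.5. ∎

The following questions are not answered here.

Question 1: is $6$ the first degree where reduced sharblies fail? That is, does $M(n,k)\le1$ hold for all $n$ when $k=3,4,5$?

Question 2: for $k=\lfloor n^{1+\alpha}\rfloor$ with $0<\alpha<1$, the limit points of $\log M(n,k)/(n\log n)$ lie between $\alpha/2$ and $1/2$. Is $\alpha/2$ the limit?

Question 3: is $M(n,k)$ bounded by $C^k$ for an absolute constant $C$? By Prop. 5.5, this would be the best possible order of growth.
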